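\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[text={426pt,605pt}, centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newlist{propenum}{enumerate}{1}
\setlist[propenum]{label=(\roman*)}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Tm}{T_{\min}}

\title[The Moran Process on Graphs with Large Degrees]{Fixation Probabilities of the Moran Process\\ on Graphs with Large Degrees}
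\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we determine the fixation probability of an advantageous mutant in the Moran
process on graphs with large degrees, without assuming any regularity or symmetry. On a connected
graph with minimum degree $\delta$ and maximum degree $\Delta$, it equals the positive solution of a
logistic equation up to a relative error $O(\Delta/\delta^2)$, and the range $\Delta=o(\delta^2)$ is
optimal. The estimate extends to weighted directed graphs. We also prove that the fixation
probability converges along every sequence of connected graphs tending to a graphon with positive
degrees. The limit is positive exactly above a critical fitness, which can be arbitrarily large. As
an application, we obtain an explicit formula for sparse random graphs with heterogeneous degrees.
\end{abstract}

\maketitle

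\section{Introduction}

\subsection{Motivation}

\subsubsection{The Moran model}
A mutation that raises the fitness of its carrier may still be lost by chance. The classical model
for this is due to Moran \cite{moran}. In a population of $n$ individuals, mutants have fitness $r>1$
and residents have fitness $1$. At each step an individual is chosen with probability proportional to
its fitness, and its offspring replaces another individual chosen uniformly. A single mutant takes
over the population with probability
\begin{equation}\label{eq:moran}
  \frac{1-r^{-1}}{1-r^{-n}}\cdot
\end{equation}
For large $n$, this \emph{fixation probability} is close to $1-1/r$, the positive root of
$u=r(1-u)u$.

\subsubsection{The extension of Lieberman, Hauert and Nowak}
In \cite{lhn}, the individuals occupy the vertices of a graph and an offspring can only replace a
neighbor of its parent. The basic problem of the theory is to determine the fixation probability from
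the graph; see \cite{diaz-mitsche} for a survey. The \emph{isothermal theorem} of \cite{lhn} states
that \eqref{eq:moran} remains true if all the vertices receive offspring at the same rate when there
is no selection. For undirected graphs, this means that the graph is regular. Adlam and Nowak
\cite{adlam-nowak} showed that the conclusion survives small perturbations. Other graphs can behave
very differently: the fixation probability on a large star is close to $1-1/r^2$.

\subsubsection{Towards heterogeneous graphs}
In general the fixation probability solves a linear system with $2^n$ unknowns. When the degrees are
large, it is tempting to neglect the interactions between mutants, which leads to a branching process
and to a nonlinear system with $n$ unknowns. Approximations of this kind are common in population
genetics \cite{pollak,hv}. To our knowledge, their validity for the Moran process on general graphs
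has remained open. It is not automatic. Fixation is decided over a time which is unbounded as the
graph grows, and we shall see that a large minimum degree does not suffice.

We have two aims:
\begin{itemize}
\item to prove the approximation with an error bound that does not depend on the number of vertices,
  and to find the optimal range of degrees in which it holds;
\item to identify the limit of the fixation probability along convergent sequences of dense graphs.
\end{itemize}

\subsection{The model}
Let $V$ be a finite set with $n\geq 2$ elements, and let $P=(p(x,y))_{x,y\in V}$ be an irreducible
stochastic matrix. The fitness $r>1$ is fixed throughout. Mutants reproduce at rate $r$, residents at
rate $1$, and an offspring of $x$ replaces $y$ with probability $p(x,y)$. Working in continuous time
does not affect fixation probabilities. The set $S_t$ of mutants is a Markov chain with generator
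\begin{equation}\label{eq:gen}
  \cL f(S)=\sum_{x\in S,\,y\notin S}\Big[r\,p(x,y)\big(f(S\cup\{y\})-f(S)\big)
  +p(y,x)\big(f(S\setminus\{x\})-f(S)\big)\Big].
\end{equation}
It is eventually absorbed in $\emptyset$ or in $V$. We write $\rho(S)$ for the probability of
absorption in $V$ starting from $S$, and we set $\rho_x=\rho(\{x\})$ and
$\bar\rho=n^{-1}\sum_x\rho_x$.

The \emph{temperature} of $x$ is $T_x=\sum_y p(y,x)$, and $\Tm$ is the smallest temperature. The
equation that will describe $(\rho_x)$ is
\begin{equation}\label{eq:fin}
  T_x\,u_x=r\,(1-u_x)\,(Pu)_x,\qquad x\in V.
\end{equation}
This is the equation for the survival probabilities of the branching process in which a particle at
$x$ dies at rate $T_x$ and gives birth at $y$ at rate $r\,p(x,y)$.

The \emph{reproductive values} (see \cite{maciejewski}) are the positive numbers $\pi_x$ defined by
\begin{equation}\label{eq:pi}
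  T_x\,\pi_x=(P\pi)_x\quad\text{for all } x\in V,\qquad \max_x\pi_x=1 .
\end{equation}
They exist and are unique, since \eqref{eq:pi} says that $(T_x\pi_x)$ is an invariant measure of the
irreducible stochastic matrix $q(y,x)=p(x,y)/T_y$. Our error term is
\begin{equation}\label{eq:eta}
  \eta=\max_{x,y\in V}\frac{p(x,y)}{\pi_x\,\Tm}\cdot
\end{equation}

\begin{example}[Undirected graphs]\label{ex:graph}
  Let $G$ be a connected simple graph with minimum degree $\delta$ and maximum degree $\Delta$, and
  let $p(x,y)=1/\deg(x)$ if $x\sim y$. Then $T_x=\sum_{y\sim x}1/\deg(y)\geq\delta/\Delta$ and
  $\pi_x=\delta/\deg(x)$. Therefore
  \[
    \eta=\frac{1}{\delta\,\Tm}\leq\frac{\Delta}{\delta^2}\cdot
  \]
\end{example}

\begin{example}[Step graphons]\label{ex:step}
  A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. We also write $W$
  for the associated integral operator. A graph $G_n$ on $\{1,\dots,n\}$ defines a graphon $W_n$:
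  identify the vertex $i$ with the interval $((i-1)/n,i/n]$ and take the adjacency matrix. Functions
  of the vertices become step functions, and
  \[
    d_n:=W_n1=\frac{\deg}{n},\qquad T_n=W_n(1/d_n),\qquad P_nf=\frac{W_nf}{d_n}\cdot
  \]
  With $\gamma_n=d_nT_n$, Equation \eqref{eq:fin} reads $\gamma_nu=r(1-u)W_nu$.
\end{example}

\subsection{Main assumptions and definition of the critical fitness}
For a single finite graph we use the following assumption.

\begin{assum}\label{as:eta}
  We have $\eta\leq\frac12\log r$.
\end{assum}

For sequences of graphs, recall the cut norm $\|U\|_\square=\sup_{A,B}|\int_{A\times B}U|$.

\begin{assum}\label{as:dense}
  The graphs $G_n$ are simple and connected, and $G_n$ has $n$ vertices, where $n$ ranges over an
  infinite set of integers. There is a graphon $W$ such that $\|W_n-W\|_\square\to0$, and its degree
  function $d=W1$ is positive almost everywhere.
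\end{assum}

Any sequence converging to $W$ in the cut distance can be labeled so that $\|W_n-W\|_\square\to0$,
see \cite[Theorem 11.59]{lovasz}. Assumption \ref{as:dense} puts no condition on the minimum degree
of $G_n$, and $W$ may be disconnected.

Given a graphon with $d>0$ a.e., we set $T=W(1/d)$ and $\gamma=dT$. As $T\geq d$ and $\int T=1$, the
function $\gamma$ is integrable and a.e.\ positive. The limit of \eqref{eq:fin} is
\begin{equation}\label{eq:cont}
  \gamma\,u=r\,(1-u)\,Wu .
\end{equation}
It has a largest solution $u_W$ with values in $[0,1]$, see Section \ref{sec:graphon}. We define the
\emph{critical fitness} $r_c(W)$ by
\begin{equation}\label{eq:rc}
  \frac{1}{r_c(W)}=\sup\left\{\frac{\langle f,Wf\rangle}{\int\gamma f^2}\ \colon\
  f\in L^\infty([0,1]),\ f\neq0\right\}.
\end{equation}

\subsection{Asymptotic behavior of the fixation probability}
Our first result is not asymptotic.

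\begin{theorem}\label{th:finite}
  The following properties hold.
  \begin{propenum}
  \item\label{th:f1} \textbf{(Unique positive solution.)} Equation \eqref{eq:fin} has a unique
    non-zero solution $u\in[0,1]^V$, and $1-r^{-\pi_x}\leq u_x<1$ for all $x$.
  \item\label{th:f2} \textbf{(Formula for the fixation probability.)} Under Assumption \ref{as:eta},
    for every $S\subset V$,
    \begin{equation}\label{eq:main}
      \Big|\rho(S)-\Big(1-\prod_{x\in S}(1-u_x)\Big)\Big|\leq C_r\,\eta\,\rho(S),
      \qquad C_r=\frac{5r(r+1)}{(\sqrt r-1)^2}\cdot
    \end{equation}
    In particular, for connected graphs with $\Delta=o(\delta^2)$, we have
    $\rho_x=(1+O(\Delta/\delta^2))\,u_x$ uniformly in $x$.
  \item\label{th:f3} \textbf{(Optimality of the range.)} For every $\varepsilon>0$, there are
    connected graphs with $\delta\to\infty$ and $\Delta/\delta^2\to\varepsilon$ along which
    $\bar\rho$ and $n^{-1}\sum_xu_x$ converge to different limits.
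  \end{propenum}
\end{theorem}

For \ref{th:f1}, see Proposition \ref{prop:eq}. Properties \ref{th:f2} and \ref{th:f3} are proved in
Sections \ref{sec:approx} and \ref{sec:sharp}. Our second result concerns dense graphs.

\begin{theorem}\label{th:dense}
  Suppose that Assumption \ref{as:dense} holds. Let $\rho_n$ be the step function $x\mapsto\rho_x$
  associated with $G_n$.
  \begin{propenum}
  \item\label{th:d1} \textbf{(Convergence.)} We have $\rho_n\to u_W$ in $L^1([0,1])$. In particular,
    $\bar\rho(G_n)\to\int u_W$.
  \item\label{th:d2} \textbf{(Threshold.)} The limit $\int u_W$ is positive if $r>r_c(W)$, and zero
    if $r\leq r_c(W)$.
  \item\label{th:d3} \textbf{(Value of the critical fitness.)} We have $r_c(W)\geq1$, with equality
    if $d$ is bounded away from $0$. For $W(x,y)=\min(x,y)^s$ with $s>0$, we have
    $r_c(W)\geq\frac14\log(1+s)$.
  \end{propenum}
\end{theorem}

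Property \ref{th:d1} follows from Propositions \ref{prop:upper} and \ref{prop:lower}. Property
\ref{th:d2} is Corollary \ref{cor:threshold}, and \ref{th:d3} is proved in Section \ref{sec:rc}.

\begin{remark}[Positivity of the degrees]
  The condition $d>0$ cannot simply be dropped. Cycles and stars both converge to $W=0$, while
  $\bar\rho$ tends to $1-1/r$ for the former and to $1-1/r^2$ for the latter.
\end{remark}

\subsection{Almost regular graphs and random graphs}
We give two applications in Section \ref{sec:appl}. First, $\bar\rho$ tends to $1-1/r$ on connected
graphs in which all but $o(n)$ vertices have degree $(c+o(1))n$ with $c>0$, however the remaining
vertices are attached. Second, we consider sparse random graphs with heterogeneous expected degrees
$w_x$, for instance of power-law type. We prove that $\rho_x\sim a/(a+w_x)$ for an explicit constant
$a$. For $r$ close to $1$, this agrees with the inverse proportionality to the degree predicted by
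Antal, Redner and Sood \cite{ars}.

\subsection{Discussion and related results}
Exact formulas for $r\neq1$ are known for isothermal graphs \cite{lhn} and for very symmetric graphs,
such as stars and complete bipartite graphs \cite{broom-rychtar,monk}. Allen et al.\ \cite{allen}
compute the first order term at $r=1$ on any graph. Mertzios and Spirakis \cite{ms} give general
lower bounds in terms of the degrees. On undirected graphs, $\bar\rho$ can be estimated by simulation
in polynomial time \cite{diaz,glr}, but this does not yield a formula.

The closest rigorous result we know is the robust isothermal theorem of Adlam and Nowak
\cite{adlam-nowak}. It requires the weights entering and leaving every set of vertices to be nearly
equal, and it applies to dense Erd\H{o}s--R\'enyi graphs. Frieze and Pegden \cite{fp} treat
Erd\H{o}s--R\'enyi graphs at the connectivity threshold. Theorems \ref{th:finite} and \ref{th:dense}
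apply to graphs that are far from isothermal. They say nothing about graphs with bounded degrees, or
about $r\leq1$.

Giakkoupis \cite{giakkoupis} constructed undirected graphs along which $\bar\rho\to0$ for $r>1$.
Theorem \ref{th:dense} gives an exact criterion for this to happen under Assumption \ref{as:dense}.

The proofs rest on three tools.
\begin{description}
\item[Product functions] We apply the generator to $\prod_{x\in S}(1-v_x)$. Such products are exact
  martingales on some symmetric graphs \cite{monk}, and they underlie the approximation of
  Houchmandzadeh and Vallade \cite{hv}. In general they have a drift, which comes from pairs of
  adjacent mutants.
\item[Reproductive values] On undirected graphs, the potential $\sum_{x\in S}1/\deg(x)$ was used in
  \cite{diaz} to bound the absorption time, and in \cite{glr} to show that fixation is likely once
  the potential is large. The new point is that the drift of the product function is dominated by
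  $O(\eta)$ times the drift of a \emph{bounded} function of this potential. Hence no estimate of the
  absorption time is needed for \eqref{eq:main}.
\item[Monotone equations] Equations \eqref{eq:fin} and \eqref{eq:cont} also describe the equilibria
  of the SIS epidemic models of Lajmanovich and Yorke \cite{ly} and of Delmas, Dronnier and Zitt
  \cite{ddz}. As in \cite{ddz}, we construct the maximal equilibrium by monotonicity, use a small
  multiple of a Perron eigenfunction as a subsolution, and compare ordered equilibria by testing
  against a left eigenfunction. The boundedness, integrability and connectivity assumptions of
  \cite{ddz} may fail here. We rely instead on the symmetry of $W$, in the manner of \cite{bjr}.
\end{description}

\subsection{Structure of the paper}
Section \ref{sec:model} contains the generator computations and the study of \eqref{eq:fin}.
Section \ref{sec:finite} completes the proof of Theorem \ref{th:finite}. We study Equation
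\eqref{eq:cont} in Section \ref{sec:graphon}, and pass to the dense limit in Section
\ref{sec:limit}. The applications are in Section \ref{sec:appl}.

\section{Model analysis}\label{sec:model}

\subsection{Preamble}
The absorption time has finite mean, as the chain is finite and can be absorbed from every state.
For every function $f$ and every stopping time $\tau$ not exceeding the absorption time, we thus have
Dynkin's formula
\begin{equation}\label{eq:dynkin}
  \E f(S_\tau)-f(S_0)=\E\int_0^\tau\cL f(S_t)\,\rd t .
\end{equation}
We also have $\rho(S_0)=\E\rho(S_\tau)$.

\subsection{Product functions}
For $v\in[0,1]^V$, set $F_v(S)=\prod_{x\in S}(1-v_x)$.

\begin{lemma}\label{lem:prod}
  If $v_x<1$ for all $x\in S$, then
  \begin{align}
    \frac{\cL F_v(S)}{F_v(S)}
    &=\sum_{x\in S,\,y\notin S}\Big[p(y,x)\frac{v_x}{1-v_x}-r\,p(x,y)\,v_y\Big]\label{eq:prod1}\\
    &=\sum_{x\in S}\Big[\frac{T_xv_x}{1-v_x}-r(Pv)_x\Big]
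      +\sum_{x,y\in S}p(x,y)\,v_y\Big(r-\frac1{1-v_y}\Big).\label{eq:prod2}
  \end{align}
\end{lemma}

\begin{proof}
  The first equality is \eqref{eq:gen}. For the second, extend the sum to all $y\in V$, subtract the
  terms with $y\in S$, and exchange $x$ and $y$ in the subtracted terms containing $p(y,x)$.
\end{proof}

\subsection{Properties of the reproductive values}
We define the mass of a set and the flow through its boundary by
\[
  M(S)=\sum_{x\in S}\pi_x,\qquad J(S)=\sum_{x\in S,\,y\notin S}p(x,y)\,\pi_y .
\]
Summing \eqref{eq:pi} over $x\in S$ and removing the pairs inside $S$ from both sides, we get
\begin{equation}\label{eq:balance}
  J(S)=\sum_{x\in S,\,y\notin S}p(y,x)\,\pi_x .
\end{equation}
We shall also use that, for $b\geq1$ and $\pi\in[0,1]$, convexity gives
\begin{equation}\label{eq:convex}
  b^{\pi}-1\leq(b-1)\pi\qquad\text{and}\qquad 1-b^{-\pi}\geq(1-1/b)\pi .
\end{equation}

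\begin{proposition}[Properties of the mass]\label{prop:mass}
  For all $S\subset V$, we have:
  \begin{propenum}
  \item\label{m1} $\cL M(S)=(r-1)J(S)$.
  \item\label{m2} $\cL(b^{-M})(S)\leq-(b-1)(r/b-1)\,J(S)\,b^{-M(S)}$ for $1\leq b\leq r$.
  \item\label{m3} $\rho(S)\geq1-r^{-M(S)}$.
  \item\label{m4} $J(S)\geq\Tm\,M(S)\,(1-\eta M(S))$.
  \end{propenum}
\end{proposition}

\begin{proof}
  Property \ref{m1} follows from \eqref{eq:gen} and \eqref{eq:balance}. For \ref{m2}, apply
  \eqref{eq:prod1} to $v=1-b^{-\pi}$. By \eqref{eq:convex} and \eqref{eq:balance}, its right-hand
  side is at most $J(S)\,[(b-1)-r(1-1/b)]$.

  Taking $b=r$, we see that $r^{-M(S_t)}$ is a supermartingale. It equals $1$ at extinction, which
  gives \ref{m3}.

  Finally, the definition of $\eta$ gives
  \begin{equation}\label{eq:density}
    \sum_{y\in S}p(y,x)\leq\eta\,\Tm\,M(S)\qquad\text{for all }x\in V.
  \end{equation}
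  By \eqref{eq:balance}, we have $J(S)=\sum_{x\in S}\pi_x\big(T_x-\sum_{y\in S}p(y,x)\big)$, and
  \ref{m4} follows.
\end{proof}

\subsection{The maximal equilibrium}
Consider the order-preserving map $\Gamma v=rPv/(T+rPv)$ on $[0,1]^V$. Its fixed points are the
solutions of \eqref{eq:fin}. We call $v$ a subsolution if $v\leq\Gamma v$, and a supersolution if
$v\geq\Gamma v$. The iterates $\Gamma^k1$ decrease to a solution $u$, which dominates every
subsolution.

\begin{proposition}\label{prop:eq}
  We have $1-r^{-\pi_x}\leq u_x<1$ for all $x$. Every positive supersolution dominates $u$, and $u$
  is the only non-zero solution of \eqref{eq:fin}.
\end{proposition}

\begin{proof}
  We have $u<1$ because $T>0$. For $v=1-r^{-\pi}$, Equations \eqref{eq:convex} and \eqref{eq:pi}
  give
  \[
    \frac{Tv}{1-v}\leq(r-1)T\pi=(r-1)P\pi\leq rPv .
  \]
  So $v$ is a subsolution, and $v\leq u$.

  Now let $v$ be a positive supersolution and set $\theta=\min_xv_x/u_x$. If $\theta<1$, then
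  $v\geq\Gamma(\theta u)>\theta\,\Gamma u=\theta u$ at every vertex, which is absurd. Hence
  $v\geq u$. A non-zero solution is positive by irreducibility, so it equals $u$.
\end{proof}

\section{Fixation on a finite graph}\label{sec:finite}

\subsection{The approximation}\label{sec:approx}
We write $F=F_u$ and $R=r^{-M/2}$. Notice that $F\leq r^{-M}$ by Proposition \ref{prop:eq}. The
following lemma is the key estimate.

\begin{lemma}[Comparison of drifts]\label{lem:key}
  Let $K=2r(r+1)/(\sqrt r-1)^2$. If $\eta M(S)\leq1/2$, then
  \[
    |\cL F(S)|\leq K\eta\,\big(-\cL R(S)\big).
  \]
\end{lemma}

\begin{proof}
  We write $M$ for $M(S)$. As $u$ solves \eqref{eq:fin}, the first sum in \eqref{eq:prod2} vanishes.
  In the second one, we use \eqref{eq:density} and $|r-1/(1-u_y)|\leq r/(1-u_y)$. This gives
  \[
    |\cL F(S)|\leq r\,\eta\,\Tm\,M\,\Sigma,\qquad\text{where}\quad
    \Sigma=F(S)\sum_{y\in S}\frac{u_y}{1-u_y}\cdot
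  \]
  The number $\Sigma$ is the probability of exactly one success in independent trials with
  parameters $(u_y)_{y\in S}$. It is at most the probability of at most one success, which increases
  when the parameters are lowered to $1-r^{-\pi_y}$. Therefore
  \[
    \Sigma\leq r^{-M}\Big(1+\sum_{y\in S}(r^{\pi_y}-1)\Big)\leq r^{-M}\big(1+(r-1)M\big)
    \leq(1+r)\,r^{-M/2}.
  \]
  For the last inequality, we used $Mr^{-M/2}\leq2/(\mathrm{e}\log r)$ and $\log r\geq(r-1)/r$.

  On the other hand, Proposition \ref{prop:mass}~\ref{m2} with $b=\sqrt r$, together with \ref{m4},
  gives
  \[
    -\cL R(S)\geq\tfrac12(\sqrt r-1)^2\,\Tm\,M\,r^{-M/2}.
  \]
  The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}~\ref{th:f2}]
  Start the process from $S$. Let $\tau$ be the first time at which $S_t=\emptyset$ or
  $\eta M(S_t)>1/2$. Since $J(V)=0$, Proposition \ref{prop:mass}~\ref{m4} gives $\eta M(V)\geq1$. So
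  $\tau$ does not exceed the absorption time. Set $a=\Prob(S_\tau\neq\emptyset)$. By Lemma
  \ref{lem:key} and \eqref{eq:dynkin},
  \[
    |\E F(S_\tau)-F(S)|\leq K\eta\,\big(R(S)-\E R(S_\tau)\big)\leq K\eta\,a,
  \]
  because $0\leq R\leq1$ and $R(\emptyset)=1$.

  Set $\xi=r^{-1/(2\eta)}$. On $\{S_\tau\neq\emptyset\}$, both $\rho(S_\tau)$ and $1-F(S_\tau)$ lie
  in $[1-\xi,1]$, by Propositions \ref{prop:mass}~\ref{m3} and \ref{prop:eq}. Both vanish on the
  complementary event. Consequently,
  \[
    |\rho(S)-(1-F(S))|\leq(K\eta+\xi)\,a\qquad\text{and}\qquad\rho(S)\geq(1-\xi)\,a .
  \]
  Assumption \ref{as:eta} gives $\xi\leq1/\mathrm{e}$, so that $a\leq2\rho(S)$. We also have
  $\xi\leq\eta/\log r$. To conclude, notice that $\log r\geq(\sqrt r-1)^2/r$, whence
  $2K+2/\log r\leq C_r$.
\end{proof}

\subsection{Failure when $\Delta$ is of order $\delta^2$}\label{sec:sharp}
Fix $\varepsilon>0$. For large $k$, take $k$ \emph{hubs} and $N=2\lceil\varepsilon k^2/2\rceil$
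\emph{leaves}. Join every hub to every leaf, and add a perfect matching on the leaves; we call its
edges \emph{pairs}. Then $\delta=k+1$ and $\Delta=N$. The reproductive value is $1$ on the leaves
and $(k+1)/N$ on the hubs. Since the leaves form a fraction $1-o(1)$ of the vertices, Theorem
\ref{th:finite}~\ref{th:f3} follows from the next result.

\begin{proposition}
  As $k\to\infty$, the values of $u_x$ and $\rho_x$ at a leaf converge respectively to the numbers
  $u_\infty$ and $y$ in $(0,1)$ defined by
  \begin{equation}\label{eq:two}
    \frac{1+\varepsilon}{1-u_\infty}=r^2+\varepsilon r
    \qquad\text{and}\qquad
    \frac{1+\varepsilon}{1-y}=r^2+\frac{\varepsilon r^3}{1+r^2y}\cdot
  \end{equation}
  Moreover, $y\neq u_\infty$.
\end{proposition}

\begin{proof}
  The equation for $y$ has a unique root in $(0,1)$ by monotonicity. If $y=u_\infty$, then
  $1+r^2y=r^2$, and the first equation becomes $(1+\varepsilon)r^2=r^2+\varepsilon r$, which is
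  false.

  By uniqueness, $u$ takes a single value $u_L$ on the leaves and a single value $u_H$ on the hubs.
  Equation \eqref{eq:fin} reads
  \[
    \frac{u_H}{1-u_H}=\frac{r(k+1)}{N}\,u_L,\qquad
    \frac{1+k(k+1)/N}{1-u_L}=r\Big(1+\frac{ku_H}{u_L}\Big).
  \]
  Hence $ku_H/u_L\to r/\varepsilon$ and $u_L\to u_\infty$.

  \medskip

  We turn to $\rho_x$. Set $q_0=1$, $q_1=1-y$, $q_2=q_1/(1+r^2y)$ and $h=ryk/N$. For a set $S$ with
  $j$ hubs and $\ell$ leaves, define
  \[
    f(S)=(1-h)^j\prod_{\text{pairs }e}q_{|S\cap e|}.
  \]
  We have $f\leq\mathrm{e}^{-cM}$ for some $c>0$ depending only on $r$ and $\varepsilon$.

  Fix $A>1$ and suppose that $M(S)\leq A$, so that $\ell\leq A$. Up to errors $O(j/k+\ell/k^2)$,
  with constants depending on $r$, $\varepsilon$ and $A$, the contributions to $\cL f/f$ are as
  follows.
  \begin{itemize}
  \item Hubs become mutant at total rate $r\ell(k-j)/(k+1)$. This gives $-r^2y/(\varepsilon k)$ for
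    each mutant leaf.
  \item Hubs become resident at total rate $j(N-\ell)/(k+1)$. This gives $jry$.
  \item Each resident leaf is replaced by a mutant hub at rate $rj/N$. This gives $-jry$.
  \item Each mutant leaf is replaced by a resident hub at rate $(k-j)/N$. This gives
    $y/(\varepsilon k(1-y))$ if its partner is resident, and $r^2y/(\varepsilon k)$ otherwise.
  \item Replacements inside a pair with exactly one mutant give
    $\frac yk\big(\frac1{1-y}-\frac{r^3}{1+r^2y}\big)$.
  \end{itemize}
  The terms in $j$ cancel, and so do the terms attached to a pair with two mutants. Those attached to
  a pair with one mutant cancel by \eqref{eq:two}. Hence $|\cL f|=O(j/k+\ell/k^2)$.

  Counting only the edges between hubs and leaves, we have $J(S)\geq j(N-2\ell)/N+\ell k/N$. By
  Proposition \ref{prop:mass}~\ref{m1}, we deduce that $|\cL f|\leq(C/k)\,\cL M$ for large $k$,
  where $C$ does not depend on $k$.

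  Start from a leaf $x$, and let $\tau$ be the first time at which $S_t=\emptyset$ or $M(S_t)>A$.
  Dynkin's formula gives $|\E f(S_\tau)-(1-y)|\leq C(A+1)/k$. If $S_\tau\neq\emptyset$, then
  $f(S_\tau)\leq\mathrm{e}^{-cA}$ and $1-\rho(S_\tau)\leq r^{-A}$. Therefore
  $\limsup_k|\rho_x-y|\leq\mathrm{e}^{-cA}+r^{-A}$, and we let $A$ go to infinity.
\end{proof}

\section{The equation on a graphon}\label{sec:graphon}

In this section $W$ is a graphon with $d>0$ a.e., and relations between functions hold almost
everywhere. We now write $\Gamma v=rWv/(\gamma+rWv)$ for measurable $v\colon[0,1]\to[0,1]$. This map
preserves the order and commutes with monotone limits. Therefore $\Gamma^k1$ decreases to a solution
$u_W$ of \eqref{eq:cont}, which dominates every $v$ such that $v\leq\Gamma v$. As $\gamma>0$, we
have $u_W<1$.

\subsection{Strict subsolutions}
The definition of $u_W$ approximates it from above. We also need an approximation from below which
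is stable under small perturbations of $W$.

\begin{definition}
  A measurable function $z\colon[0,1]\to[0,1]$ is a strict subsolution, with margin $\alpha>0$, if
  \begin{equation}\label{eq:strict}
    \alpha\leq z\leq1-\alpha\qquad\text{and}\qquad\frac{\gamma z}{1-z}\leq rWz-\alpha
    \qquad\text{on }\{z>0\}.
  \end{equation}
  We denote by $\cZ$ the set of strict subsolutions.
\end{definition}

The set $\cZ$ contains $0$ and is stable under pairwise maxima. Every $z\in\cZ$ satisfies
$z\leq\Gamma z$, and thus $z\leq u_W$.

\begin{lemma}\label{lem:perron}
  Let $f\geq0$ be a bounded function with $r\langle f,Wf\rangle>\int\gamma f^2$. Then there exists a
  non-zero $z\in\cZ$ which vanishes outside $\{f>0\}$.
\end{lemma}

\begin{proof}
  Set $D=\{f>0,\ 1/A\leq\gamma\leq A\}$. For $A$ large, the function $f\ind_D$ satisfies the same
  strict inequality as $f$. The operator $\gamma^{-1/2}W\gamma^{-1/2}$ on $L^2(D)$ is compact and
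  self-adjoint, and its kernel is non-negative. Its largest eigenvalue $\lambda$ exceeds $1/r$ and has
  a non-negative eigenfunction. We thus get $\varphi\geq0$, non-zero and vanishing outside $D$, such
  that $W\varphi=\lambda\gamma\varphi$ on $D$. This equation shows that $\varphi$ is bounded.

  For $\zeta>0$, set $\varphi_\zeta=\varphi\ind_{\{\varphi>\zeta\}}$ and let $m_\zeta$ be the measure
  of $\{0<\varphi\leq\zeta\}$. On $\{\varphi>\zeta\}$ we have $\zeta\leq A\gamma\varphi$, so that
  \[
    W\varphi_\zeta\geq\lambda\gamma\varphi-\zeta m_\zeta\geq(\lambda-Am_\zeta)\,\gamma\varphi .
  \]
  Since $m_\zeta\to0$ as $\zeta\to0$, we can choose $\zeta$ and $c>0$ such that $\varphi_\zeta\neq0$
  and $r(\lambda-Am_\zeta)\geq1+2c$. Take $z=t\varphi_\zeta$ with $t>0$ so small that
  $z\leq c/(1+c)$. On $\{z>0\}$, we get $z\geq t\zeta$ and
  $rWz-\gamma z/(1-z)\geq c\gamma z\geq ct\zeta/A$.
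\end{proof}

\begin{corollary}\label{cor:threshold}
  We have $u_W\neq0$ if and only if $r>r_c(W)$.
\end{corollary}

\begin{proof}
  If $u_W\neq0$, then $r\langle u_W,Wu_W\rangle=\int\gamma u_W^2/(1-u_W)>\int\gamma u_W^2$, so
  $r>r_c(W)$. Conversely, the supremum in \eqref{eq:rc} can be restricted to $f\geq0$. If
  $r>r_c(W)$, then Lemma \ref{lem:perron} provides a non-zero $z\in\cZ$, and $u_W\geq z$.
\end{proof}

\begin{proposition}[Approximation from below]\label{prop:below}
  The function $u_W$ is the limit of a non-decreasing sequence of strict subsolutions.
\end{proposition}

\begin{proof}
  As $\cZ$ is stable under maxima, its essential supremum $\tilde u$ is the limit of a non-decreasing
  sequence in $\cZ$. We have $\tilde u\leq u_W$ and $\tilde u\leq\Gamma\tilde u$.

  We first check that $\tilde u$ is a solution. Let $z\in\cZ$ have margin $\alpha$. For
  $\beta\in(0,\alpha]$, set
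  \[
    g_\beta=\min\Big(1-\beta,\ \frac{(rWz-\beta)^+}{\gamma+(rWz-\beta)^+}\Big),
    \qquad z_\beta=g_\beta\ind_{\{g_\beta\geq\beta\}}.
  \]
  By \eqref{eq:strict}, we have $z_\beta\geq z$. On $\{z_\beta>0\}$, it follows that
  $\gamma z_\beta/(1-z_\beta)\leq rWz-\beta\leq rWz_\beta-\beta$. Hence $z_\beta\in\cZ$. Letting
  $\beta\to0$ gives $\Gamma z\leq\tilde u$, and therefore $\Gamma\tilde u=\tilde u$.

  Next, the symmetry of $W$ gives
  \[
    \int\frac{\gamma\,u_W\tilde u}{1-u_W}=r\langle\tilde u,Wu_W\rangle
    =r\langle u_W,W\tilde u\rangle=\int\frac{\gamma\,u_W\tilde u}{1-\tilde u},
  \]
  and these numbers are finite. Since $\tilde u\leq u_W$, we get $\tilde u=u_W$ on $\{\tilde u>0\}$.

  Finally, set $f=u_W-\tilde u$. On $\{f>0\}$ we have $\tilde u=0$, hence $W\tilde u=0$ and
  $rWf=\gamma f/(1-f)$. If $f\neq0$, then $r\langle f,Wf\rangle>\int\gamma f^2$. Lemma
  \ref{lem:perron} then gives a non-zero element of $\cZ$ which vanishes outside $\{\tilde u=0\}$.
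  This contradicts the definition of $\tilde u$.
\end{proof}

\subsection{The critical fitness}\label{sec:rc}
We prove Theorem \ref{th:dense}~\ref{th:d3}. For a positive function $\varphi$, we have
$2|f(x)f(y)|\leq f(x)^2\varphi(y)/\varphi(x)+f(y)^2\varphi(x)/\varphi(y)$. This yields Schur's test:
\begin{equation}\label{eq:schur}
  W\varphi\leq\lambda\gamma\varphi\quad\Longrightarrow\quad r_c(W)\geq1/\lambda .
\end{equation}
The function $\varphi=1/d$ satisfies $W\varphi=T=\gamma\varphi$, so $r_c(W)\geq1$. If $1/d$ is
bounded, taking $f=1/d$ in \eqref{eq:rc} shows that $r_c(W)=1$.

Now let $W(x,y)=\min(x,y)^s$. Set $\kappa=s/(s+1)$ and $L=-\log(1-\kappa x)$, so that
$0<L\leq\log(1+s)$ for $x\in(0,1]$. We have $d(x)=x^s(1-\kappa x)$ and
$T(x)\geq\int_0^x\rd y/(1-\kappa y)=L/\kappa$. Hence
\[
  \frac{x^{s+1}}{\gamma(x)}\leq\frac{\mathrm{e}^L-1}{L}\leq\frac{s}{\log(1+s)}\cdot
\]
For $\varphi(x)=x^{-1-s/2}$, we obtain
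\[
  W\varphi(x)\leq\int_0^xy^{s/2-1}\,\rd y+x^s\int_x^\infty y^{-1-s/2}\,\rd y
  =\frac4s\,x^{s+1}\varphi(x)\leq\frac{4}{\log(1+s)}\,\gamma(x)\varphi(x),
\]
and \eqref{eq:schur} ends the proof.

\begin{remark}
  Every graphon is the limit of a sequence of connected graphs, since adding a spanning path does not
  change the limit. So, for every $r>1$, there are connected graphs satisfying Assumption
  \ref{as:dense} along which $\bar\rho\to0$.
\end{remark}

\section{Fixation on dense graphs}\label{sec:limit}

Assumption \ref{as:dense} is in force in this section, and we use the notation of Example
\ref{ex:step}. We set $Pf=Wf/d$.

\subsection{Convergence of the coefficients}

\begin{lemma}\label{lem:conv}
  We have $d_n\to d$, $T_n\to T$ and $\gamma_n\to\gamma$ in measure. If the functions $f_n$ are
  uniformly bounded and converge to $f$ in measure, then $W_nf_n\to Wf$ and $P_nf_n\to Pf$ in
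  measure.
\end{lemma}

\begin{proof}
  We have $\|W_nf_n-Wf\|_1\leq\|f_n-f\|_1+4\|W_n-W\|_\square\|f\|_\infty$. This gives the convergence
  of $W_nf_n$ and of $d_n$, and then that of $P_nf_n$ because $d>0$.

  For $A>0$, it also gives $W_n\min(1/d_n,A)\to W\min(1/d,A)$ in $L^1$. By symmetry of $W_n$,
  \[
    \|T_n-W_n\min(1/d_n,A)\|_1=\int(1-Ad_n)^+\xrightarrow[n\to\infty]{}\int(1-Ad)^+ .
  \]
  The right-hand side equals $\|T-W\min(1/d,A)\|_1$ and tends to $0$ as $A\to\infty$. Hence
  $T_n\to T$ in $L^1$, and $\gamma_n\to\gamma$ in measure.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
  We have $\int(\rho_n-u_W)^+\to0$.
\end{proposition}

\begin{proof}
  Let $\alpha\in(0,1)$ be such that $\{d=\alpha\}$ and $\{T=1/\alpha\}$ are null sets; this excludes
  only countably many values. Set $B_n=\{d_n>\alpha,\ T_n<1/\alpha\}$, and define an order-preserving
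  map by
  \[
    \Gamma_{\alpha,n}v=\frac{rP_nv+\alpha}{T_n+rP_nv+\alpha}\quad\text{on }B_n,
    \qquad\Gamma_{\alpha,n}v=1\quad\text{outside }B_n .
  \]
  Define $\Gamma_\alpha$ in the same way from $d$, $T$ and $P$.

  Fix $k\geq1$ and set $v=\Gamma_{\alpha,n}^k1$. Then
  $\Gamma_{\alpha,n}v\leq v\leq\Gamma_{\alpha,n}1$. Since $T_n\geq d_n$, we have on $B_n$:
  \[
    \frac{T_nv}{1-v}\geq rP_nv+\alpha,\qquad\frac{v}{1-v}\leq\frac{r+\alpha}{\alpha},
    \qquad v\geq\frac{\alpha^2}{2}\cdot
  \]
  For $x\in B_n$, we also have $p(x,y)\leq1/(\alpha n)$. Set $c=\alpha^3/(r+\alpha)<1$. If
  $S\subset B_n$ and $|S|\leq cn$, Equation \eqref{eq:prod2} gives
  \[
    \frac{\cL F_v(S)}{F_v(S)}\geq\alpha|S|-\frac{(r+\alpha)\,|S|^2}{\alpha^2n}\geq0 .
  \]
  Start from a vertex $x$, and let $\tau$ be the first time at which $S_t$ is empty, or is not
  contained in $B_n$, or has more than $cn$ elements. If $S_\tau\neq\emptyset$, then
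  $F_v(S_\tau)\leq(1-\alpha^2/2)^{cn}$. By \eqref{eq:dynkin},
  \[
    1-v_x\leq\E F_v(S_\tau)\leq1-\rho_x+(1-\alpha^2/2)^{cn}.
  \]
  Thus $\rho_n\leq\Gamma_{\alpha,n}^k1+o(1)$ uniformly.

  By Lemma \ref{lem:conv} and induction on $k$, we have $\Gamma_{\alpha,n}^k1\to\Gamma_\alpha^k1$ in
  measure. Therefore
  \[
    \limsup_n\int(\rho_n-u_W)^+\leq\int(\Gamma_\alpha^k1-u_W)^+ .
  \]
  As $\alpha\to0$, we have $\Gamma_\alpha^k1\to\Gamma^k1$ a.e., again by induction on $k$. We
  conclude by letting $k\to\infty$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
  We have $\int(u_W-\rho_n)^+\to0$.
\end{proposition}

\begin{proof}
  By Proposition \ref{prop:below}, it suffices to prove that $\int(z-\rho_n)^+\to0$ for every
  $z\in\cZ$. Let $\alpha$ be a margin of $z$.

  We first transfer $z$ to $G_n$. Let $\bar z_n$ be the step function obtained by averaging $z$ over
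  each vertex interval, so that $\bar z_n\to z$ in $L^1$. Let $A_n$ be the set of vertices at which
  \[
    \frac\alpha2\leq\bar z_n\leq1-\frac\alpha2\qquad\text{and}\qquad
    \frac{\gamma_n\bar z_n}{1-\bar z_n}\leq rW_n\bar z_n-\frac\alpha2\cdot
  \]
  By Lemma \ref{lem:conv} and \eqref{eq:strict}, we have $\ind_{A_n}\to\ind_{\{z>0\}}$ in measure.
  So $v=\bar z_n\ind_{A_n}$ converges to $z$ in $L^1$, and
  $\|W_n(\bar z_n-v)\|_\infty\leq\|\bar z_n-v\|_1\to0$. For large $n$, we thus have
  $\gamma_nv/(1-v)\leq rW_nv-\alpha/4$ on $A_n$. As $W_nv\leq d_n\leq1$, this implies
  \[
    d_n\geq\frac{\alpha}{4r}\qquad\text{and}\qquad\frac{T_nv}{1-v}\leq rP_nv-\frac\alpha4
    \qquad\text{on }A_n .
  \]

  Let $S$ be any set of vertices and $S'=S\cap A_n$. In \eqref{eq:prod1}, the terms with
  $x\notin A_n$ are non-positive. Since $v$ vanishes outside $A_n$, we get
  \[
    \frac{\cL F_v(S)}{F_v(S)}\leq\sum_{x\in S'}\Big[-\frac\alpha4+r\sum_{y\in S'}p(x,y)\Big].
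  \]
  Set $c=\alpha^2/(16r^2)$. If $|S'|\leq cn$, the right-hand side is non-positive, because
  $p(x,y)\leq4r/(\alpha n)$ for $x\in A_n$. Otherwise it is at most $rn$, and
  $F_v(S)\leq(1-\alpha/2)^{cn}$. In both cases,
  \begin{equation}\label{eq:small}
    \cL F_v(S)\leq rn\,(1-\alpha/2)^{cn}.
  \end{equation}

  Let $\tau$ be the absorption time, starting from a vertex $x$. We bound its mean as in \cite{diaz}.
  Since $G_n$ is connected, $J(S)\geq1/n^2$ for $S\notin\{\emptyset,V\}$. As $M\leq n$, Proposition
  \ref{prop:mass}~\ref{m1} and \eqref{eq:dynkin} give $\E\tau\leq n^3/(r-1)$. Together with
  \eqref{eq:small}, this yields
  \[
    1-\rho_x\leq\E F_v(S_\tau)\leq1-v_x+\frac{rn^4}{r-1}\,(1-\alpha/2)^{cn}.
  \]
  Thus $\rho_n\geq v-o(1)$ uniformly, which ends the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Almost regular dense graphs}

\begin{corollary}
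  Let $c>0$. Let $G_n$ be connected graphs on $n$ vertices such that all but $o(n)$ vertices have
  degree $(c+o(1))n$. Then $\bar\rho(G_n)\to1-1/r$.
\end{corollary}

\begin{proof}
  By compactness of the space of graphons \cite{lovasz}, every subsequence has a further subsequence
  which, after relabeling, converges in cut norm to some graphon $W$. Its degree function is constant
  equal to $c$, so $\gamma=c$. The iterates $\Gamma^k1$ are then constant functions and decrease to
  $1-1/r$. We conclude with Theorem \ref{th:dense}.
\end{proof}

\subsection{Random graphs with heterogeneous degrees}
Let $w_1,\dots,w_n$ be positive weights, depending on $n$, with mean $\bar w$ and minimum $w_*$.
Suppose that $\max_xw_x^2\leq n\bar w$. Join distinct vertices $x$ and $y$ independently with
probability $w_xw_y/(n\bar w)$. Define $a>0$ by
\begin{equation}\label{eq:a}
  \frac1n\sum_x\frac{a}{a+w_x}=1-\frac1r\cdot
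\end{equation}

\begin{corollary}
  Assume that $w_*/\log n\to\infty$ and that $\bar w/w_*$ is bounded. Then the graph is connected
  with probability tending to $1$, and
  \[
    \max_x\Big|\frac{a+w_x}{a}\,\rho_x-1\Big|\longrightarrow0\qquad\text{in probability}.
  \]
  In particular, $\bar\rho\to1-1/r$ in probability.
\end{corollary}

\begin{proof}
  If a set of $k$ vertices carries at most half of the total weight, the probability that no edge
  leaves it is at most $\mathrm{e}^{-kw_*/2}$. A union bound gives connectivity.

  From \eqref{eq:a} and Jensen's inequality, we get $(r-1)w_*\leq a\leq(r-1)\bar w$. For
  $\theta\in[1/2,2]$, set
  \[
    v_x=\frac{\theta a}{\theta a+w_x},\qquad m(\theta)=\frac1n\sum_x\frac{w_x}{\theta a+w_x}\cdot
  \]
  We have $m(1)=1/r$. At least half of the weights lie in $[w_*,2\bar w]$, so $m$ and $-m'$ are
  bounded away from $0$ on $[1/2,2]$, uniformly in $n$.

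  Fix $\theta\neq1$. The quantities $\deg(x)$, $\sum_{y\sim x}w_*/w_y$ and $\sum_{y\sim x}v_y$ are
  sums of independent variables with values in $[0,1]$. Up to an error of at most $1$, their means
  are $w_x$, $w_xw_*/\bar w$ and $w_x\theta a\,m(\theta)/\bar w$, which are all at least of order
  $w_*$. By Chernoff's bound, with probability tending to $1$ we have, uniformly in $x$,
  \[
    \deg(x)\sim w_x,\qquad T_x\sim\frac{w_x}{\bar w},\qquad
    (Pv)_x\sim\frac{\theta a\,m(\theta)}{\bar w},\qquad
    \frac{T_xv_x}{1-v_x}\sim\frac{\theta a}{\bar w}\cdot
  \]
  So $v$ is a subsolution of \eqref{eq:fin} if $\theta<1$, and a positive supersolution if
  $\theta>1$. Taking $\theta$ close to $1$, Proposition \ref{prop:eq} shows that
  $u_x\sim a/(a+w_x)$ uniformly in $x$. Finally, $\eta=1/(\delta\Tm)=O(1/w_*)$, and Theorem
  \ref{th:finite} applies.
\end{proof}

No upper bound on $\Delta/\delta^2$ is needed here, because the parameter $\eta$ takes the actual
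temperatures into account.

\begin{thebibliography}{99}

\bibitem{adlam-nowak} B.~Adlam and M.~A. Nowak. Universality of fixation probabilities in randomly
  structured populations. \emph{Sci. Rep.}, 4:6692, 2014.

\bibitem{allen} B.~Allen, C.~Sample, P.~Steinhagen, et al. Fixation probabilities in
  graph-structured populations under weak selection. \emph{PLoS Comput. Biol.}, 17:e1008695, 2021.

\bibitem{ars} T.~Antal, S.~Redner, and V.~Sood. Evolutionary dynamics on degree-heterogeneous
  graphs. \emph{Phys. Rev. Lett.}, 96:188104, 2006.

\bibitem{bjr} B.~Bollob\'as, S.~Janson, and O.~Riordan. The phase transition in inhomogeneous random
  graphs. \emph{Random Structures Algorithms}, 31:3--122, 2007.

\bibitem{broom-rychtar} M.~Broom and J.~Rycht\'a\v{r}. An analysis of the fixation probability of a
  mutant on special classes of non-directed graphs. \emph{Proc. R. Soc. A}, 464:2609--2627, 2008.

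\bibitem{ddz} J.-F. Delmas, D.~Dronnier, and P.-A. Zitt. An infinite-dimensional SIS model. arXiv
  preprint, June 2020.

\bibitem{diaz} J.~D\'iaz, L.~A. Goldberg, G.~B. Mertzios, D.~Richerby, M.~Serna, and P.~G. Spirakis.
  Approximating fixation probabilities in the generalized Moran process. \emph{Algorithmica},
  69:78--91, 2014.

\bibitem{diaz-mitsche} J.~D\'iaz and D.~Mitsche. A survey of the modified Moran process and
  evolutionary graph theory. \emph{Comput. Sci. Rev.}, 39:100347, 2021.

\bibitem{fp} A.~Frieze and W.~Pegden. The Moran process on a random graph. \emph{Random Structures
  Algorithms}, 2025.

\bibitem{giakkoupis} G.~Giakkoupis. Amplifiers and suppressors of selection for the Moran process on
  undirected graphs. arXiv:1611.01585, 2016.

\bibitem{glr} L.~A. Goldberg, J.~Lapinskas, and D.~Richerby. Phase transitions of the Moran process
  and algorithmic consequences. \emph{Random Structures Algorithms}, 56:597--647, 2020.

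\bibitem{hv} B.~Houchmandzadeh and M.~Vallade. The fixation probability of a beneficial mutation in
  a geographically structured population. \emph{New J. Phys.}, 13:073020, 2011.

\bibitem{ly} A.~Lajmanovich and J.~A. Yorke. A deterministic model for gonorrhea in a nonhomogeneous
  population. \emph{Math. Biosci.}, 28:221--236, 1976.

\bibitem{lhn} E.~Lieberman, C.~Hauert, and M.~A. Nowak. Evolutionary dynamics on graphs.
  \emph{Nature}, 433:312--316, 2005.

\bibitem{lovasz} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society,
  2012.

\bibitem{maciejewski} W.~Maciejewski. Reproductive value in graph-structured populations.
  \emph{J. Theoret. Biol.}, 340:285--293, 2014.

\bibitem{ms} G.~B. Mertzios and P.~G. Spirakis. Strong bounds for evolution in networks.
  \emph{J. Comput. System Sci.}, 97:60--82, 2018.

\bibitem{monk} T.~Monk, P.~Green, and M.~Paulin. Martingales and fixation probabilities of
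  evolutionary graphs. \emph{Proc. R. Soc. A}, 470:20130730, 2014.

\bibitem{moran} P.~A.~P. Moran. Random processes in genetics. \emph{Proc. Cambridge Philos. Soc.},
  54:60--71, 1958.

\bibitem{pollak} E.~Pollak. On the survival of a gene in a subdivided population. \emph{J. Appl.
  Probab.}, 3:142--155, 1966.

\end{thebibliography}

\end{document}
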